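\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsthm,amsmath,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{theorem}

\newcommand{\Ainf}{\mathbf{A}_{\mathrm{inf}}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\frako}{\mathfrak{o}}

\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Vect}{\mathbf{Vec}}

\begin{document}

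\title{Short proofs of some properties of $\Ainf$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Kedlaya asserts that vector bundles on the punctured spectrum of $\Ainf$ are free, both for the Zariski spectrum and for the adic spectrum. We give a simpler proof in the original generality. By full faithfulness, one may add to the given bundle any direct summand one likes, and so assume that it is defined by a single transition matrix. That matrix is then dealt with by finitely many column operations in the Zariski case, and by Cartan's lemma in the adic case. We also prove Kedlaya's theorem on the noncoherence of $\Ainf$ without using Newton polygons.
\end{abstract}

\maketitle

Fix a prime $p$ and a perfect field $K$ of characteristic $p$ carrying a nontrivial additive valuation $v$, with valuation ring $\frako_K$. Neither completeness nor a bound on the rank is assumed except where we say so. Write $\Ainf := W(\frako_K)$ for the ring of $p$-typical Witt vectors.

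The main theorem of Kedlaya's paper \cite{kedlaya} is that vector bundles extend uniquely across the closed point of the spectrum of $\Ainf$. It has an algebraic form \cite[Theorem~2.7]{kedlaya}, valid for any local ring whose quotient by some non-zero-divisor is a valuation ring, and an adic form \cite[Theorem~3.9]{kedlaya}. The two are linked by a comparison theorem over an arbitrary perfect Tate ring \cite[Theorem~3.8]{kedlaya}. These results are basic to the theory of Breuil--Kisin--Fargues modules \cite{bms} and of local shtukas \cite{berkeley}.

We give simpler proofs of all three statements (Theorems~\ref{T:algebraic}, \ref{T:adic}, and~\ref{T:comparison}, respectively). The earlier proofs work with the module of sections of a given bundle, and their difficulty lies in showing that this module is finitely generated and projective. We never need to analyze that module. The bundles which extend are closed under direct summands for a formal reason, and every bundle is a summand of one which is free on each of two charts; what remains is a computation with one invertible matrix. The device of adding a summand comes from Milnor's patching theorem \cite[\S 2]{milnor}. Our contribution is the observation that it removes the difficulty in the present setting.

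The other principal result of \cite{kedlaya} is that $\Ainf$ is usually not coherent, and we begin with a direct proof of this (Theorem~\ref{T:coherence}); it is independent of the rest. Sections~\ref{sec:coherence} and~\ref{sec:algebraic} use only textbook algebra. Section~\ref{sec:adic} also uses foundational facts about perfectoid rings and adic spaces, in order to describe adic vector bundles in terms of modules.

\section{Failure of coherence}
\label{sec:coherence}

Recall that in a \emph{coherent} ring, the relations among any finite set of elements form a finitely generated module. Following work of Anderson--Watkins \cite{anderson-watkins} on power series, Kedlaya \cite[Theorem~1.2]{kedlaya} disproves coherence by finding an intersection of two principal ideals of $\Ainf$ whose image in $\frako_K$ is not principal. He computes this image using Newton polygons, separately for archimedean and nonarchimedean value groups. We keep the strategy, but use an element which comes already factored. Similar infinite products appear in the work of Wang \cite{wang}, who credits the pattern to Anderson--Kang--Park. In place of Newton polygons we need only the following.

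\begin{defn}
For $w = \sum_{n \geq 0} p^n [w_n] \in W(K)$, let $\nu(w)$ be the least $n$ with $w_n \notin \frako_K$, or $\infty$ if $w \in \Ainf$. Thus $\nu(w) \geq N$ if and only if $w \in \Ainf + p^N W(K)$. In particular, $\nu(w)$ depends only on the class of $w$ modulo $\Ainf$, and
\[
\nu(pw) = \nu(w) + 1, \qquad \nu(aw) \geq \nu(w) \quad (a \in \Ainf).
\]
\end{defn}

\begin{theorem} \label{T:coherence}
If $\Gamma := v(K^\times)$ is not isomorphic to $\RR$ as an ordered group, then the ring $\Ainf$ fails to be coherent.
\end{theorem}
\begin{proof}
There exist $y \in K^\times$ with $v(y) > 0$ and $q_1, q_2, \ldots \in \{1, p, p^2, \dots\}$ such that, for $y_i := y^{1/q_i}$, the sequence $v(y_1 \cdots y_n)$ has an upper bound in $\Gamma$ but no least one. Indeed, if $\Gamma$ is not archimedean, take $y$ such that the multiples of $v(y)$ are bounded, and all $q_i = 1$. Otherwise we may assume $\ZZ[p^{-1}] \subseteq \Gamma \subsetneq \RR$; take $v(y) = 1$, and use base $p$ expansion to write some positive real number outside $\Gamma$ as $\sum_i 1/q_i$. Put
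\[
\xi_i := [y_i] - p^{2^i}, \qquad
u_n := \prod_{i > n} \frac{\xi_i}{[y_i]} \in 1 + pW(K), \qquad
J := \{a \in \Ainf : a u_0 \in \Ainf\};
\]
the products converge $p$-adically. We claim that the image of $J$ in $\frako_K$ equals
\begin{equation} \label{eq:cut}
\bigcap_{n \geq 1} y_1 \cdots y_n \frako_K.
\end{equation}
If $c$ lies in \eqref{eq:cut}, then $[c]$ times any partial product of $u_0$ lies in $\Ainf$, so $[c] \in J$.

For the reverse inclusion, let $T$ be the set of $w \in W(K)$ such that $\nu([y]^k w)/k \to \infty$ as $k \to \infty$. It is stable under multiplication by $\Ainf$ and by $[y]^{-1}$, hence by each $[y_i]^{-1}$. It contains $u_n$: modulo $p^{2^k}$, this element is a product of at most $k$ elements of $[y]^{-1}\Ainf$, so $\nu([y]^k u_n) \geq 2^k$. Moreover,
\begin{equation} \label{eq:cancel}
w \in T \text{ and } \xi_i w \in \Ainf \quad \Longrightarrow \quad w \in \Ainf.
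\end{equation}
To see this, put $m := 2^i q_i$. Since $\xi_i$ divides $[y]^k - p^{mk}$ in $\Ainf$, we have $\nu([y]^k w) = mk + \nu(w)$ for all $k$, which forces $\nu(w) = \infty$.

Now let $a \in J$. The element $w := a u_n/[y_1 \cdots y_n]$ of $T$ satisfies $\xi_1 \cdots \xi_n w = a u_0 \in \Ainf$. Applying \eqref{eq:cancel} $n$ times gives $w \in \Ainf$, and reducing modulo $p$ shows that $y_1 \cdots y_n$ divides the image of $a$. This proves the claim.

The ideal \eqref{eq:cut} of the valuation ring $\frako_K$ is not principal, so $J$ is not finitely generated. But for any nonzero $c$ in \eqref{eq:cut}, $J$ is isomorphic to the module of relations between the elements $[c]u_0$ and $[c]$ of $\Ainf$.
\end{proof}

\begin{remark}
The hypothesis on $\Gamma$ cannot be dropped. For $K$ complete with value group $\RR$, Wang \cite[Theorem~1.1]{wang} has shown that $\Ainf$ is coherent exactly when $K$ is spherically complete.
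\end{remark}

\section{Algebraic vector bundles}
\label{sec:algebraic}

Kedlaya's argument for the extension of vector bundles appears in \cite[\S 2]{kedlaya} and, for $\Ainf$, in \cite[Theorem~14.2.1]{berkeley} and \cite[Lemma~4.6]{bms}. It treats the module $M$ of global sections in three steps. One bounds the dimension of the closed fiber of $M$ from below, by mapping $M$ onto a lattice over an auxiliary discrete valuation ring. One then deduces that $M/pM$ is free, by a lemma about possibly infinitely generated submodules of $K^d$. Finally one lifts a basis, by completeness or by an approximation argument. None of these steps is needed below.

We write $\Vect_Y$ for the category of vector bundles on a space $Y$, and $\Vect_S$ for the category of finite projective modules over a ring $S$. The following formal statement will serve in this section and the next.

\begin{lemma} \label{L:summand}
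Let $A = C_1 \times_{C_{12}} C_2$ be a fiber product of rings. Let $Y$ be an open subscheme of $\Spec A$, and let $Y_i$ be its preimage in $\Spec C_i$ for $i \in \{1,2,12\}$. Then the functor
\[
\Vect_Y \to \Vect_{Y_1} \times_{\Vect_{Y_{12}}} \Vect_{Y_2}
\]
is fully faithful, and its essential image is closed under direct summands.
\end{lemma}
\begin{proof}
Write $f_i \colon Y_i \to Y$ for the projections. The exact sequence $0 \to A \to C_1 \oplus C_2 \to C_{12}$ of $A$-modules gives an exact sequence of quasicoherent sheaves
\[
0 \to \calO_Y \to f_{1*} \calO_{Y_1} \oplus f_{2*} \calO_{Y_2} \to f_{12*} \calO_{Y_{12}}.
\]
For $\calE, \calF \in \Vect_Y$, tensor with $\calE^\vee \otimes \calF$ and take global sections; this gives full faithfulness. Hence the projector onto a summand of the image of $\calE$ comes from an idempotent endomorphism $e$ of $\calE$, and the summand comes from the vector bundle $e\calE$.
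\end{proof}

\begin{hypothesis} \label{H:local}
For the rest of \S\ref{sec:algebraic}, $A$ is a local ring and $\pi \in A$ is a non-zero-divisor for which $\frako := A/(\pi)$ is a valuation ring. We do not require $A$ to be $\pi$-adically complete or separated. The main example is $A = \Ainf$, $\pi = p$.
\end{hypothesis}

\begin{defn}
Write $B$ for the completion of the local ring $A_{(\pi)}$ at $\pi$. It is $\pi$-adically complete and $\pi$-torsion-free, and $B/(\pi) = \Frac \frako$ is a field; so $B$ is a discrete valuation ring with uniformizer $\pi$. An element of $A$ which becomes divisible by $\pi$ in $B$ is already divisible by $\pi$ in $A$, whence
\begin{equation} \label{eq:square}
A = A[\pi^{-1}] \times_{B[\pi^{-1}]} B.
\end{equation}
As in \cite[Definition~2.2]{kedlaya}, let $Z$ be the stack obtained by glueing $\Spec A[\pi^{-1}]$ and $\Spec B$ along $\Spec B[\pi^{-1}]$, so that
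\[
\Vect_Z = \Vect_{A[\pi^{-1}]} \times_{\Vect_{B[\pi^{-1}]}} \Vect_B.
\]
An object of $\Vect_Z$ amounts to a pair $(P, \Lambda)$, where $P$ is a finite projective $A[\pi^{-1}]$-module and $\Lambda$ is a $B$-lattice in the vector space $P \otimes_A B$ over the field $B[\pi^{-1}]$.
\end{defn}

\begin{lemma} \label{L:basis}
If $(P, \Lambda) \in \Vect_Z$ and $P$ is free, then some basis of $P$ maps to a basis of $\Lambda$.
\end{lemma}
\begin{proof}
Any basis of $P$ maps into $\Lambda$ after multiplication by a power of $\pi$. Among the bases $\be_1, \dots, \be_n$ of $P$ which map into $\Lambda$, choose one for which the finite length of $\Lambda/\sum_i B\be_i$ is least.

Suppose that this length is positive. By Nakayama's lemma, the $\be_i$ do not span the $n$-dimensional vector space $\Lambda/\pi\Lambda$ over $\Frac \frako$, so they satisfy a nontrivial linear relation there. Divide the relation by a coefficient of least valuation, say that of $\be_1$. All coefficients then lie in $\frako$, so there are $a_2, \dots, a_n \in A$ for which
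\[
\be_1' := \pi^{-1}(\be_1 + a_2 \be_2 + \cdots + a_n \be_n)
\]
maps into $\Lambda$. Now $\be_1', \be_2, \dots, \be_n$ is a basis of $P$ spanning a strictly larger sublattice of $\Lambda$, a contradiction.
\end{proof}

\begin{theorem} \label{T:algebraic}
Let $Y$ be an open subscheme of $X := \Spec A$ containing $\Spec A[\pi^{-1}]$ and the point $(\pi)$. Then both pullback functors $\Vect_X \to \Vect_Y \to \Vect_Z$ are equivalences. In particular, every vector bundle on $Y$ is free.
\end{theorem}
\begin{proof}
The map $\Spec B \to X$ lands in $Y$, because its image consists of generizations of $(\pi)$. By \eqref{eq:square}, Lemma~\ref{L:summand} thus applies to both $\Vect_X \to \Vect_Z$ and $\Vect_Y \to \Vect_Z$. So it is enough to show that each $(P, \Lambda) \in \Vect_Z$ is a direct summand of an object coming from $X$.

Choose a finite projective $A[\pi^{-1}]$-module $P'$ such that $P \oplus P'$ is free, and choose any lattice $\Lambda'$ in the vector space $P' \otimes_A B$. By Lemma~\ref{L:basis}, $(P, \Lambda) \oplus (P', \Lambda')$ is the pullback of a free $A$-module. The last assertion follows because $A$ is local.
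\end{proof}

Taking $Y$ to be the complement of the closed point, we recover \cite[Theorem~2.7]{kedlaya}. (It is implicit there that $\frako$ is not a field, as otherwise $Z$ does not map to the punctured spectrum.)

\begin{remark}
Lemma~\ref{L:basis} is a basis reduction of the classical Dedekind--Weber kind. For $A = \Ainf$, it expresses the valuative criterion of properness for the Witt vector affine Grassmannian \cite{bhatt-scholze}. The link between extending a torsor and trivializing it over $\Ainf[p^{-1}]$ is used by Ansch\"utz \cite{anschuetz} for parahoric groups, with the case of vector bundles quoted from \cite{bms}. To apply the lemma directly, one would have to know that finite projective $A[\pi^{-1}]$-modules are free, and in \cite[Corollary~4.12]{bms} this is deduced from the extension theorem. Adding the summand $(P', \Lambda')$ breaks the circle.
\end{remark}

\section{Adic vector bundles}
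\label{sec:adic}

The comparison of algebraic and adic vector bundles in \cite[\S 3]{kedlaya} involves eight Huber rings, and applies a glueing theorem of Kedlaya--Liu to three auxiliary adic spaces obtained by changing the topology of the Witt ring. We use only two charts and their intersection, and replace that glueing argument with Lemma~\ref{L:summand} and a matrix identity.

Vector bundles on an open subset of an adic spectrum are taken with respect to the sheafification of Huber's structure presheaf. A complete Tate ring is \emph{sheafy} if no sheafification is needed on its adic spectra. We use the following general facts.

\begin{prop} \label{P:foundations}
The following hold.
\begin{enumerate}
\item[(a)]
Let $D$ be a ring which is $\varpi$-adically complete for a non-zero-divisor $\varpi$ with $p \in \varpi^p D$. If the Frobenius map $D/(\varpi) \to D/(\varpi^p)$ is bijective, then $D[\varpi^{-1}]$ is a perfectoid Tate ring.
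\item[(b)]
A complete Tate $\ZZ_p$-algebra $B$ is sheafy if some continuous homomorphism from $B$ to a perfectoid Tate ring has a continuous $B$-linear retraction.
\item[(c)]
If $(B, B^+)$ is a Huber pair with $B$ complete, Tate, and sheafy, then $\Vect_B \to \Vect_{\Spa(B,B^+)}$ is an equivalence.
\end{enumerate}
\end{prop}
\begin{proof}
These are \cite[Lemmas~3.10 and~3.21]{bms}, \cite[Proposition~6.3.4]{berkeley}, and \cite[Theorem~2.7.7]{kl}, respectively.
\end{proof}

We also need a standard computation with affine blowups.

\begin{lemma} \label{L:blowup}
Let $a, b$ be a regular sequence in a ring $A$, and put $t := b/a \in A[a^{-1}]$. Then $A[t] \cong A[T]/(aT - b)$, and $A \cap a^n A[t] = (a,b)^n$ for all $n \geq 0$.
\end{lemma}
\begin{proof}
Let $F \in A[T]$ satisfy $a^n F(t) \in A$. If $F$ has leading term $cT^m$ with $m > n$, then $cb^m \equiv a^m F(t) \equiv 0 \pmod{aA}$. So $a$ divides $c$, and subtracting $(c/a)T^{m-1}(aT - b)$ lowers the degree. Hence $F$ is congruent modulo $aT - b$ to a polynomial of degree at most $n$. This gives the second assertion, and the case $n = 0$, $F(t) = 0$ gives the first.
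\end{proof}

\begin{hypothesis} \label{H:Tate}
From now on, $(R, R^+)$ is a Huber pair in which $R$ is a perfect complete Tate ring of characteristic $p$, and $\overline{x} \in R^+$ is a topologically nilpotent unit of $R$. Put $A := W(R^+)$. Let $a, b$ denote the elements $p, [\overline{x}]$ in either order, and give $A$ the adic topology for $I := (a,b)$.
\end{hypothesis}

Teichm\"uller expansions show that $a, b$ is a regular sequence in either order. The ring $R$ is perfectoid \cite[Proposition~6.1.6]{berkeley}, so $R^+$ is bounded and thus $\overline{x}$-adically complete. By induction on $n$, each $A/(p^n)$ is $[\overline{x}]$-torsion-free and $[\overline{x}]$-adically complete, so $A$ is $I$-adically complete.

\begin{defn} \label{D:charts}
Let $X \subset \Spec A$ and $Y \subset \Spa(A,A)$ be the open subsets on which $a$ and $b$ do not both vanish. Put $t := b/a$, and let $C_1, C_2, C_{12}$ be the $I$-adic completions of $A[t]$, $A[t^{-1}]$, $A[t^{\pm 1}]$. In these rings $I$ becomes principal, generated by the non-zero-divisors $a$, $b$, $a$ respectively. The preimage of $X$ in $\Spec C_i$ is therefore $\Spec B_i$, where
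\[
B_1 := C_1[a^{-1}], \qquad B_2 := C_2[b^{-1}], \qquad B_{12} := C_{12}[(ab)^{-1}].
\]
The space $Y$ is the union of the rational subsets $Y_1 := \{|b| \leq |a| \neq 0\}$ and $Y_2 := \{|a| \leq |b| \neq 0\}$. By the definition of the structure presheaf, its values on $Y_1$, $Y_2$, $Y_1 \cap Y_2$ are the Tate rings $B_1, B_2, B_{12}$, and $A[(ab)^{-1}]$ has dense image in $B_{12}$. Put
\[
\calP := \Vect_{B_1} \times_{\Vect_{B_{12}}} \Vect_{B_2}.
\]
\end{defn}

The next lemma is proved by the usual method of adjoining roots of $p$, as in \cite[Proposition~3.6]{kedlaya} and \cite[Proposition~13.1.1]{berkeley}. We include the argument for completeness.

\begin{lemma} \label{L:sheafy}
The rings $B_1, B_2, B_{12}$ are sheafy, and taking sections over the charts gives an equivalence $\Vect_Y \cong \calP$.
\end{lemma}
\begin{proof}
By Proposition~\ref{P:foundations}(c), only sheafiness needs proof. By symmetry, and since $Y_1 \cap Y_2$ is rational in $Y_1$, it is enough to treat $B_1$. Let $q$ run over the powers of $p$. The ring $A' := A \otimes_{\ZZ_p} \ZZ_p[p^{1/p^\infty}]$ is free over $A$ on a basis containing $1$, so there is an $A$-linear retraction $A' \to A$. Put $D := \bigcup_q A'[t^{1/q}] \subset A'[a^{-1}]$, with $a$-adic completion $\widehat{D}$. Since $aD \subseteq A'[t]$, the induced retraction $A'[a^{-1}] \to A[a^{-1}]$ carries $D$ into $a^{-1}A[t]$. It thus extends to a continuous $B_1$-linear retraction of $B_1 \to \widehat{D}[a^{-1}]$.

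The sequence $a, b$ is regular in $A'$, hence so is $a^{1/q}, b^{1/q}$. By Lemma~\ref{L:blowup}, $D$ is the quotient of $A'[T^{1/p^\infty}]$ by the elements $a^{1/q}T^{1/q} - b^{1/q}$. Now $p \in aD$, and $A'/(p) = R^+[S^{1/p^\infty}]/(S)$ with $S^{1/q}$ corresponding to $p^{1/q}$. Writing $\overline{a}, \overline{b}$ for $S, \overline{x}$ in the order corresponding to $a, b$, we get
\[
D/(a) = E/(\overline{a}), \qquad
E := R^+[S^{1/p^\infty}, T^{1/p^\infty}]\big/\big((\overline{a}T - \overline{b})^{1/q} : q = 1, p, p^2, \dots\big).
\]
As $E$ is perfect, the Frobenius map $D/(a^{1/p}) \to D/(a)$ is bijective. We conclude by Proposition~\ref{P:foundations}(a,b), with $\varpi = a^{1/p}$.
\end{proof}

The rest of the argument is algebra, and rests on one exact sequence.

\begin{lemma} \label{L:exact}
The sequence $0 \to A \to C_1 \oplus C_2 \to C_{12} \to 0$, in which the map to $C_{12}$ is the difference, is exact.
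\end{lemma}
\begin{proof}
The sequence $0 \to A \to A[t] \oplus A[t^{-1}] \to A[t^{\pm 1}] \to 0$ is exact because $A[a^{-1}] \cap A[b^{-1}] = A$. It stays exact modulo $I^n$, because $A \cap I^n A[t] = I^n$ by Lemma~\ref{L:blowup}. The transition maps are surjective, so we may pass to the inverse limit.
\end{proof}

The first paragraph of the next proof is the familiar nonarchimedean form of Cartan's lemma; compare \cite[\S 2.7]{kl}.

\begin{lemma} \label{L:factor}
Suppose that $g \in \GL_n(B_{12})$ is a limit of elements of $\GL_n(A[(ab)^{-1}])$. Then
\[
g \in \GL_n(C_1) \cdot \GL_n(A[(ab)^{-1}]) \cdot \GL_n(C_2).
\]
\end{lemma}
\begin{proof}
By completeness, $G_i := 1 + I\Mat_n(C_i)$ is a subgroup of $\GL_n(C_i)$. We first check that $G_{12} = G_1 G_2$. If $s \in 1 + I^m \Mat_n(C_{12})$ with $m \geq 1$, then Lemma~\ref{L:exact} lets us write $s = 1 + c_1 + c_2$ with $c_i \in I^m \Mat_n(C_i)$. Hence
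\[
s = (1 + c_1)\, s'\, (1 + c_2), \qquad s' \in 1 + I^{2m} \Mat_n(C_{12}).
\]
Repeat with $s'$ in place of $s$, and so on. The products of the left and of the right factors converge in $G_1$ and $G_2$, and give the required factorization of $s$.

Since $G_{12}$ is open in $\Mat_n(B_{12})$, there is $h \in \GL_n(A[(ab)^{-1}])$ such that $hg^{-1}$ and $g^{-1}h$ both lie in $G_{12}$. Factoring their inverses, we get
\[
g = u_1 u_2 h = h w_1 w_2 \qquad (u_i, w_i \in G_i),
\]
and therefore
\[
u_1^{-1} h w_1 = u_1^{-1} g w_2^{-1} = u_2 h w_2^{-1} \quad \text{in } \GL_n(B_{12}).
\]
The left side comes from $\GL_n(C_1[(ab)^{-1}])$ and the right side from $\GL_n(C_2[(ab)^{-1}])$. By Lemma~\ref{L:exact}, $A[(ab)^{-1}]$ is the fiber product of $C_1[(ab)^{-1}]$ and $C_2[(ab)^{-1}]$ over $B_{12}$. So both sides come from one $k \in \GL_n(A[(ab)^{-1}])$, and $g = u_1 k w_2$.
\end{proof}

\begin{theorem} \label{T:comparison}
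With notation as in Definition~\ref{D:charts}, the pullback functor $\Vect_X \to \Vect_Y$ is an equivalence.
\end{theorem}
\begin{proof}
By Lemma~\ref{L:sheafy}, the functor in question is $\Vect_X \to \calP$. By Lemmas~\ref{L:exact} and~\ref{L:summand}, it is enough to show that each object of $\calP$ is a direct summand of one coming from $X$.

For $g \in \GL_n(B_{12})$, let $\calF_g \in \calP$ consist of $B_1^n$ and $B_2^n$ glued by $g$. Up to isomorphism, it depends only on the double coset $\GL_n(B_1)\, g \GL_n(B_2)$. If $g$ lies in $\GL_n(A[(ab)^{-1}])$, then $\calF_g$ comes from $X = \Spec A[a^{-1}] \cup \Spec A[b^{-1}]$. By Lemma~\ref{L:factor}, the same is true if $g$ is a limit of such matrices.

Now take any object of $\calP$, with modules $P_1, P_2$ and common base extension $P_{12}$. Choose $m$ and $Q_i$ with $P_i \oplus Q_i \cong B_i^m$ for $i = 1,2$. Over $B_{12}$, the modules $Q_1 \oplus B_1^m$ and $B_2^m \oplus Q_2$ both become isomorphic to
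\[
(Q_1 \otimes_{B_1} B_{12}) \oplus P_{12} \oplus (Q_2 \otimes_{B_2} B_{12}).
\]
They thus define an object of $\calP$, whose sum with the given one has the form $\calF_g$. This in turn is a summand of $\calF_g \oplus \calF_{g^{-1}}$, whose transition matrix is given by Whitehead's identity:
\[
\begin{pmatrix} g & 0 \\ 0 & g^{-1} \end{pmatrix} =
\begin{pmatrix} 1 & g \\ 0 & 1 \end{pmatrix}
\begin{pmatrix} 1 & 0 \\ -g^{-1} & 1 \end{pmatrix}
\begin{pmatrix} 1 & g \\ 0 & 1 \end{pmatrix}
\begin{pmatrix} 0 & -1 \\ 1 & 0 \end{pmatrix}.
\]
On the right, approximate $g$ and $g^{-1}$ by arbitrary matrices over $A[(ab)^{-1}]$. All four factors are then invertible over $A[(ab)^{-1}]$, so the left side is a limit of invertible matrices over that ring. Hence $\calF_g \oplus \calF_{g^{-1}}$ comes from $X$.
\end{proof}

We finish with the adic form of the extension theorem. As in \cite[Hypothesis~3.4, Theorem~3.9]{kedlaya}, we specialize to $(R, R^+) = (K, \frako_K)$ with $K$ complete of rank $1$.

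\begin{theorem} \label{T:adic}
Suppose that $K$ is complete and that $v$ has rank $1$. Put $A := \Ainf$, let $v_0 \in \Spa(A,A)$ be given by the trivial valuation on the residue field of $A$, and put $Y := \Spa(A,A) \setminus \{v_0\}$. Then the functors
\[
\{\text{finite free $A$-modules}\} \to \Vect_{\Spa(A,A)} \to \Vect_Y
\]
are equivalences, and $H^0(Y, -)$ is a quasi-inverse of their composite.
\end{theorem}
\begin{proof}
The radical of $I$ is the maximal ideal of $A$, and a valuation bounded by $1$ on a field is trivial. So $Y$ is the space of Definition~\ref{D:charts}, and $X$ is the punctured spectrum of $A$. The composite functor is then an equivalence by Theorems~\ref{T:algebraic} and~\ref{T:comparison}. Applying full faithfulness to morphisms out of $A$ identifies a quasi-inverse with $H^0(Y, -)$.

If a rational subset $\{|f_1|, \dots, |f_n| \leq |f| \neq 0\}$ contains $v_0$, then $f$ is a unit of $A$, and the subset is all of $\Spa(A,A)$. Thus $v_0$ has no other open neighborhood. It follows that the structure sheaf has global sections $A$ and that every vector bundle on $\Spa(A,A)$ is free. So the first functor is an equivalence, and hence so is the second.
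\end{proof}

\begin{remark}
Theorem~\ref{T:algebraic} applies to the open set $X$ of Definition~\ref{D:charts} whenever $R^+$ is a valuation ring, of any rank. In that generality, Theorem~\ref{T:comparison} therefore shows that every vector bundle on the locus in $\Spa(W(R^+), W(R^+))$ where $p$ and $[\overline{x}]$ do not both vanish is free.
\end{remark}

\end{document}
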